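\documentclass[a4paper,11pt]{amsproc}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title[CONTACT ACTION-ANGLE VARIABLES]{CONTACT ACTION-ANGLE VARIABLES WITHOUT COMPATIBILITY CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a contact vector field which is integrable in the non-Hamiltonian sense has contact action-angle variables at every point of every regular compact level set. No relation between the symmetries and the contact structure is required, and no nonresonance condition. For Reeb flows, a proper pre-isotropic invariant fibration is enough, without any symmetries.
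\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Arnold--Liouville theorem \cite{Ar} and its noncommutative version, due to Nekhoroshev \cite{N} and to Mishchenko and Fomenko \cite{MF}, make two assertions. The motion is quasi-periodic on tori, and the geometric structure has a canonical form around these tori. The first assertion does not involve the structure. Following Bogoyavlenskij \cite{Bo}, in the formulation of \cite{J1}, call a vector field $X$ on $M$ {\it completely integrable in the non-Hamiltonian sense} if, on an open dense set, it is tangent to the fibers of a proper submersion
\begin{equation}\label{sub}
\pi: M_{reg}\to W,
\end{equation}
and these fibers are the orbits of an Abelian Lie algebra $\mathcal X$ of vector fields commuting with $X$. This already gives quasi-periodicity.

Let $X$ be a contact vector field on a contact manifold $(M^{2n+1},\Hc)$. Commutative integrability in this setting was studied by Banyaga and Molino \cite{BM} and by Khesin and Tabachnikov \cite{KT}. Jovanovi\'c \cite{J1} defined {\it noncommutative contact integrability} by adding two compatibility conditions to the definition above:
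\begin{itemize}
\item[(C1)] the elements of $\mathcal X$ are contact vector fields;
\item[(C2)] the fibers of $\pi$ are pre-isotropic.
\end{itemize}
His main theorem \cite[Theorem 4]{J1} provides contact action-angle variables near each fiber under (C1) and (C2). Salazar and Sepe \cite{SS} gave an intrinsic proof and a global classification.

The closest result to ours is that of Zung \cite{Zu}. He obtained action-angle variables under (C1) alone, including near tori tangent to $\Hc$. His conservation property of torus actions also allows one to replace (C1) by the assumption that the trajectories of $X$ are dense in a dense set of fibers. For Hamiltonian systems integrable in Bogoyavlenskij's sense, see also Fass\`o and Giacobbe \cite{FG}.

In another direction, Grillo \cite{Gri} showed that isotropic first integrals of a Hamiltonian system can be completed to a set closed under the bracket, locally around the points of an open dense set. Grillo and Padr\'on \cite{GP} treated the related question of solving contact systems by quadratures. Dissipative contact systems and noncompact invariant manifolds were studied by Colombo, de Le\'on, Lainz and L\'opez-Gord\'on \cite{CLLL} and by Jovanovi\'c \cite{J2}, in both cases with contact symmetries.

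\subsection{}
We show that both compatibility conditions can be removed, with nothing put in their place. If a contact vector field is completely integrable in the non-Hamiltonian sense, then {\it every} point of $M_{reg}$ lies on an invariant torus around which
$$
\Hc=\ker\Big(d\theta_0+\sum_{i=1}^r y_i\,d\theta_i+\sum_{j=1}^{n-r}p_j\,dq_j\Big)
$$
and the Hamiltonian depends only on the actions $y$ (Theorem \ref{MAIN}). The hypothesis is also necessary for such coordinates to exist near the point.

On an open dense set this can be deduced from \cite{Zu} by passing to a subtorus. The difficulty lies at the tori where the resonances of a smooth frequency map change. Near such a torus it may happen that no subtorus of the Liouville torus both preserves $\Hc$ and has $X$ tangent to its orbits (Example \ref{flat}). We prove that a suitable subtorus preserves $\Hc$ to infinite order along the given fiber. We then deform its action into a contact one by a diffeomorphism that preserves $X$ (Theorem \ref{ACTION}, section 3).

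In section 4 we keep isotropy and drop the symmetries instead. If an invariant contact form is closed on the fibers, the fibration can be refined near every point to one that has commuting symmetries (Theorem \ref{ISO}). Consequently, (C2) alone gives action-angle variables at every point for Reeb flows. For fibers of dimension less than $n+1$, it gives them for any contact vector field tangent to the fibers, wherever the field is transversal to $\Hc$ (Corollary \ref{PRE}). In the symplectic case we obtain the Nekhoroshev--Mishchenko--Fomenko theorem without the closure condition on the brackets (Corollary \ref{SYMP}). Examples in section 5 show that commutativity of the symmetries cannot be dropped, and that (C2) alone is not enough for fibers of dimension $n+1$.

In section 6 we give a normal form, again without compatibility conditions, near the attracting or repelling tori of dissipative integrable systems (Theorem \ref{DISS}). It shows that the zero locus considered in \cite{J2} has regular compact components only in the commutative case. In section 7 we prove that non-Hamiltonian, noncommutative contact, and commutative contact integrability are the same property of a smooth contact vector field (Theorem \ref{GLOBAL}). Noncompact invariant manifolds are not considered.

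\section{Contact manifolds and torus actions}

\subsection{}
All objects are $C^\infty$, $n\ge1$, and $\Hc$ need not be co-orientable. Locally $\Hc=\ker\alpha$ with $\alpha\wedge(d\alpha)^n\neq0$, and $Z$ denotes the Reeb field of $\alpha$. A contact vector field $X=X_h$ is determined by its Hamiltonian $h=\alpha(X)$, and $\Lie_X\alpha=Z(h)\alpha$. In particular, $X$ vanishes on any open set where it is tangent to $\Hc$. Where it is transversal to $\Hc$, it is the Reeb field of $\alpha/h$. The Jacobi bracket is
\begin{equation}\label{jacobi}
[f,g]=\alpha([X_f,X_g])=X_f(g)-gZ(f).
\end{equation}
A submanifold $N$ is {\it pre-isotropic} if it is transversal to $\Hc$ and $d\alpha$ vanishes on $TN\cap\Hc$. Then $\dim N\le n+1$.

We use Gray's theorem in the following form (see the proof of \cite[Theorem 2.2.2]{Ge}). For a smooth path of contact forms $\beta_\tau$ there is a unique vector field $V_\tau$ with
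\begin{equation}\label{gray}
\beta_\tau(V_\tau)=0,\qquad \big(i_{V_\tau}d\beta_\tau+\partial_\tau\beta_\tau\big)\big|_{\ker\beta_\tau}=0,
\end{equation}
and its flow, where defined, carries $\ker\beta_0$ to $\ker\beta_\tau$.

\subsection{}
Let a torus $T$ with Lie algebra $\mathfrak t$ act on a manifold $U$, and let $Y_\xi$ be the vector field of $\xi\in\mathfrak t$. We say that a vector field $X$ is {\it adapted} to the action if
$$
X(x)=Y_{\omega(x)}(x)
$$
for a smooth $T$-invariant {\it frequency map} $\omega:U\to\mathfrak t$. Such a field is $T$-invariant. We write $\T^k=\R^k/2\pi\mathbb Z^k$ and allow $k=0$.

Liouville's theorem (see \cite{Bo} and \cite[Theorem 2.1]{Zu}) reads as follows. Suppose that the fibers of a proper submersion are framed by commuting vector fields $X_1,\dots,X_k$. Then each component of a fiber has a neighborhood with a free $\T^k$-action whose orbits are components of fibers. Every vector field that is tangent to the fibers and commutes with all $X_i$ is adapted to this action.

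\subsection{}
For $r+s=n$ put
\begin{equation}\label{canonical}
\alpha_0=d\theta_0+\sum_{i=1}^r y_i\,d\theta_i+\sum_{j=1}^s p_j\,dq_j .
\end{equation}
We consider this form on two kinds of domains:
\begin{itemize}
\item[(I)] $\T^{r+1}\times D$, with angles $\theta_0,\dots,\theta_r$, where $D$ is a ball in the space of $(y,p,q)$ centered at a point with $p=q=0$;
\item[(II)] $\T^{r}\times D$, with angles $\theta_1,\dots,\theta_r$, where $D$ is a ball centered at the origin in the space of the real variables $(\theta_0,y,p,q)$.
\end{itemize}
The torus over the center of $D$ is transversal to $\ker\alpha_0$ in type (I) and tangent to it in type (II).

\begin{definition}
A contact vector field $X$ has {\it contact action-angle variables at $x_0$} if a neighborhood of $x_0$ can be identified with a domain of type (I) or (II) so that $x_0$ lies on the central torus, $\Hc=\ker\alpha_0$, and
\begin{equation}\label{flow}
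X=\Big(h-\sum_{i=1}^r y_i\frac{\partial h}{\partial y_i}\Big)\frac{\partial}{\partial\theta_0}+\sum_{i=1}^r\frac{\partial h}{\partial y_i}\frac{\partial}{\partial\theta_i},\qquad h=h(y),
\end{equation}
where $h$ is a linear form in type (II).
\end{definition}

The next statement is essentially known \cite{BM,J1,Zu}. We include a proof in the form we need.

\begin{proposition}\label{NF}
Let a torus $T$ act freely by contact diffeomorphisms, and let $F$ be an orbit. Then a neighborhood of $F$ is a domain of type (I) or (II) with central torus $F$, in which $\Hc=\ker\alpha_0$ and $T$ acts by translations of the angles. Every adapted contact vector field has the form \eqref{flow}. In type (I), the generator of any circle subgroup whose orbits in $F$ are transversal to $\Hc$ can be taken as $\partial/\partial\theta_0$.
\end{proposition}

\begin{proof}
Choose covectors defining $\Hc$ along a slice and spread them by $T$. This gives an invariant contact form $\alpha$ near $F$.

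If $\alpha|_{TF}\ne0$, choose a basis $Y_0,\dots,Y_r$ of $2\pi$-periodic generators of $T$ with $\alpha(Y_0)\neq0$ on $F$, and divide $\alpha$ by $\alpha(Y_0)$. Then $Z=Y_0$. If $\alpha|_{TF}=0$, let $Y_1,\dots,Y_r$ be such a basis and put $Y_0=Z$. This field is $T$-invariant and not tangent to $F$. In both cases the flows of $Y_0,\dots,Y_r$, started on a transversal disc $D'$ of dimension $2n-r$, give coordinates near $F$ in which
$$
\alpha=d\varphi_0+\sum_{i=1}^r y_i\,d\varphi_i+\gamma .
$$
Here $y_i$ are functions and $\gamma$ is a 1-form on $D'$. In the second case $\varphi_0$ is real and $y=0$ on $F$.

The contact condition gives $s=n-r\ge0$ and $dy_1\wedge\dots\wedge dy_r\wedge(d\gamma)^s\neq0$. So $d\gamma$ is symplectic on the level sets of $y$. By the Darboux theorem and the Poincar\'e lemma, both with parameters $y$, there are coordinates $(y,p,q)$ and functions $S,f_i$ on a smaller disc such that
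$$
\gamma=\sum p_j\,dq_j+dS+\sum f_i\,dy_i ,
$$
with $p,q,S$ vanishing at the center. The substitution $\theta_0=\varphi_0+S+\sum y_if_i$, $\theta_i=\varphi_i-f_i$ turns $\alpha$ into $\alpha_0$.

An adapted field is $X=\sum_{i=0}^r\omega_i\,\partial/\partial\theta_i$, with $\omega_i$ functions on $D$ and $\omega_0=0$ in type (II). If $X$ is contact, then
$$
\Lie_X\alpha_0=d\omega_0+\sum_{i=1}^r y_i\,d\omega_i=\lambda\alpha_0 .
$$
Evaluation on the angle directions gives $\lambda=0$ in type (I) and $\lambda y_i=0$ in type (II). So $\lambda=0$ in both types (in type (II) with $r=0$ we have $X=0$). Hence $h=\omega_0+\sum y_i\omega_i$ satisfies $dh=\sum_{i\geq 1}\omega_i\,dy_i$, which is \eqref{flow}. In type (II), $\omega_0=0$ says that $h$ is homogeneous of degree one. Being smooth at $y=0$, it is linear.
\end{proof}

\section{From torus actions to contact torus actions}

In this section the action need not be free.

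\begin{theorem}\label{ACTION}
Let $\T^k$ act smoothly on a contact manifold $(U,\Hc)$, not necessarily preserving $\Hc$, and let $O$ be an orbit. Let $\Yc$ be a finite set of adapted contact vector fields, with frequency maps $\omega_X$. Let $T\subset\T^k$ be the smallest subtorus such that all $\omega_X$ take values in its Lie algebra $\mathfrak t$ on some neighborhood of $O$.

Then there are an invariant neighborhood $U'$ of $O$ and an open embedding $\psi:U'\to U$ such that

(i) $\psi$ fixes $O$ pointwise and $\psi_*X=X$ for all $X\in\Yc$;

(ii) the action $g\mapsto\psi g\psi^{-1}$ of $T$ on $\psi(U')$ preserves $\Hc$, and all $X\in\Yc$ are adapted to it.
\end{theorem}

The proof uses a pointwise version of Zung's conservation property \cite{Zu}. We regard the characters of a torus as linear forms $m$ on its Lie algebra. The Fourier components of a 1-form $\alpha$ are
$$
\alpha_m=\int_T e^{-i\langle m,g\rangle}\,g^*\alpha\;dg ,
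$$
where $dg$ is the normalized Haar measure.

\begin{lemma}\label{fourier}
Let a torus $T$ act by isometries on a Riemannian manifold, and let $\alpha$ be a 1-form of unit length. Let $X$ be an adapted vector field with frequency map $\omega$, whose flow preserves $\ker\alpha$. Then $\Lie_X\alpha=0$, and $\alpha_m$ vanishes at every point $x$ with $\langle m,\omega(x)\rangle\neq0$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $X$. Fix $x$, put $g_t=\exp(t\omega(x))\in T$, and write $(\phi_t^*\alpha)_x=c_t\alpha_x$ with $c_t>0$. We have $\phi_t(x)=g_tx$, and for a tangent vector $v$ at $x$,
$$
d\phi_t(v)=dg_t\big(v+tY_{d\omega(v)}(x)\big).
$$
Since $d\omega(Y_\xi)=0$, it follows first that
\begin{equation}\label{one}
(g_t^*\alpha)_x(Y_\xi)=c_t\,\alpha_x(Y_\xi),\qquad \xi\in\mathfrak t,
\end{equation}
and then that
\begin{equation}\label{two}
(g_t^*\alpha)_x(v)=c_t\big(\alpha_x(v)-t\,\alpha_x(Y_{d\omega(v)})\big).
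\end{equation}
Suppose $\alpha_x(Y_{d\omega(v)})\neq0$ for some $v$. Choose $t_j\to\infty$ such that $g_{t_j}$ tends to the identity. By \eqref{one}, $c_{t_j}\to1$. Then the right side of \eqref{two} is unbounded and the left side is bounded, a contradiction.

Thus $(g_t^*\alpha)_x=c_t\alpha_x$. Both covectors $(g_t^*\alpha)_x$ and $\alpha_x$ have unit length, so $c_t=1$. This proves $\Lie_X\alpha=0$. The equality $g_t^*\alpha=\alpha$ holds at all points of the orbit of $x$, because $\omega$ is constant there. So the function $g\mapsto(g^*\alpha)_x$ on $T$ is invariant under translation by every $g_t$. Its Fourier coefficients with $\langle m,\omega(x)\rangle\ne0$ therefore vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ACTION}]
{\it Step 1 (an invariant form).} Shrink $U$ to an invariant neighborhood of $O$ on which all $\omega_X$ take values in $\mathfrak t$, and fix a $\T^k$-invariant metric. The unit covectors annihilating $\Hc$ form a double cover $\hat U\to U$. It carries a tautological contact form $\alpha$ of unit length, which changes sign under the deck involution. Write $T=\mathfrak t/\Gamma$. The action lifts to an action of $\hat T=\mathfrak t/2\Gamma$ that commutes with the involution. We apply Lemma \ref{fourier} to $\hat T$ and to the lifts of the fields in $\Yc$. In particular, these fields preserve $\alpha$.

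\medskip

{\it Step 2 (flatness).} Let $m\neq0$ be a character of $\hat T$, and put
$$
R_m=\{x\in U\mid \langle m,\omega_X(x)\rangle\neq0\text{ for some }X\in\Yc\}.
$$
This set is open and $\T^k$-invariant. The kernel of $m$ is the Lie algebra of a proper subtorus of $T$, so by the minimality of $T$ the set $R_m$ meets every neighborhood of $O$. Its closure thus contains a point of $O$, and by invariance it contains all of $O$.

By Lemma \ref{fourier}, $\alpha_m$ vanishes over the open set $R_m$. Hence it vanishes with all its derivatives on the preimage $\hat O$ of $O$. For $x\in\hat O$, any finite jet of $g^*\alpha$ at $x$ is therefore a continuous function of $g\in\hat T$ whose nontrivial Fourier coefficients are zero. Such a function is constant. So the average
$$
\bar\alpha=\int_{\hat T}g^*\alpha\;dg
$$
agrees with $\alpha$ to infinite order along $\hat O$.

\medskip

{\it Step 3 (Gray's deformation).} After shrinking $U$ again, all the forms
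$$
\beta_\tau=(1-\tau)\bar\alpha+\tau\alpha,\qquad 0\le\tau\le1,
$$
are contact. They change sign under the involution, so they define contact structures $\Hc_\tau$ on $U$. Here $\Hc_1=\Hc$, and $\Hc_0$ is $T$-invariant.

Each $X\in\Yc$ preserves $\alpha$ and commutes with $\hat T$, so it preserves every $\beta_\tau$. By uniqueness, the solution $V_\tau$ of \eqref{gray} descends to $U$ and satisfies $[X,V_\tau]=0$. It vanishes on $O$, since $\alpha-\bar\alpha$ vanishes on $\hat O$. Its flow $\psi_\tau$ is therefore defined for $0\le\tau\le1$ on an invariant neighborhood $U'$ of $O$. The map $\psi=\psi_1$ satisfies (i) and carries $\Hc_0$ to $\Hc$. This gives (ii), with frequency maps $\omega_X\circ\psi^{-1}$.
\end{proof}

\section{Isotropic fibrations without symmetries}

We now construct a torus action from first integrals alone.

\begin{theorem}\label{ISO}
Let $\alpha$ be a contact form on $U$, and let $\pi=(w_1,\dots,w_l):U\to\R^l$ be a submersion on whose fibers $d\alpha$ vanishes. Let $\Yc$ be a finite set of vector fields that preserve $\alpha$ and are tangent to the fibers. Let $x_0\in U$, and suppose that $\Yc$ has a compactly supported common first integral $\chi$ with $\chi(x_0)\neq0$.

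Then a neighborhood of $x_0$ carries a free torus action, with orbits contained in the fibers of $\pi$, to which all $X\in\Yc$ are adapted.
\end{theorem}

If $\pi$ is proper onto its image, one can take for $\chi$ a bump function of $\pi$.

\begin{proof}
{\it Step 1 (a closed vector-valued form).} Let $\Fc=\ker d\pi$. For $v\in\Fc$ the covector $i_vd\alpha$ annihilates $\Fc$. So we can define $\sigma=(\sigma_0,\dots,\sigma_l):\Fc\to\R^{l+1}$ by
$$
\sigma_0(v)=\alpha(v),\qquad i_vd\alpha=\sum_{a=1}^l\sigma_a(v)\,dw_a .
$$
Since $\alpha$ is contact, $\sigma$ is injective on each $\Fc_x$. It is preserved by every $X\in\Yc$, because $\alpha$ and the $w_a$ are.

The forms $\sigma_a$ are closed on the fibers. For $\sigma_0$ this is the hypothesis. For $a\ge1$, let $B_a$ be a vector field that projects to $\partial/\partial w_a$. Then $\sigma_a$ is the restriction of $-i_{B_a}d\alpha$, whose differential is $-\Lie_{B_a}d\alpha$. The latter vanishes on the fibers, since the local flow of $B_a$ maps fibers to fibers. By Cartan's formula, $\sigma(X)$ is now locally constant on each fiber for $X\in\Yc$.

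\medskip

{\it Step 2 (noncommuting symmetries).} For $u\in\R^{l+1}$, let $E_u(x)\in\Fc_x$ be the vector such that $\sigma(E_u(x))$ is the orthogonal projection of $u$ onto $\sigma(\Fc_x)$. The fields $E_u$ are smooth, span $\Fc$, and commute with $\Yc$. Replace $U$ by $\{\chi\neq0\}$. On this set the fields $\chi E_u$ and those of $\Yc$ are complete. The flows of the $\chi E_u$ preserve $\Yc$ elementwise. They generate a group that is transitive on the component $N$ of the fiber through $x_0$.

\medskip

{\it Step 3 (the smallest level set).} Let $\Ac$ be the algebra of {\it all} smooth common first integrals of $\Yc$ on $U$, and put
$$
\mathcal K_x=\bigcap_{f\in\Ac}\ker df_x\subset\Fc_x .
$$
The group from Step 2 preserves $\Ac$, so $\mathcal K$ has constant rank $k$ on $N$. Put $\nu=\dim N-k$. Near any point of $N$, the distribution $\mathcal K|_N$ is then the common kernel of the differentials of $\nu$ elements of $\Ac$ that are independent on $N$. So $\mathcal K|_N$ is a foliation, and every $f\in\Ac$ is constant on its leaves.

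The set
$$
\{x\in N\mid f(x)=f(x_0)\text{ for all }f\in\Ac\}
$$
is compact, because $\chi\in\Ac$. Near each of its points it coincides with a single plaque of $\mathcal K$. Hence the leaf $F$ through $x_0$ is a compact submanifold.

Choose $f_1,\dots,f_\nu\in\Ac$ whose restrictions to $N$ are independent at $x_0$. They are independent at every point of $F$. Indeed, flows on $N$ tangent to $\mathcal K$ preserve these functions and carry $x_0$ to any point of $F$. Thus $\pi'=(\pi,f_1,\dots,f_\nu)$ is a submersion along $F$, and $F$ is a compact component of one of its fibers. There is therefore a neighborhood $U'\cong F\times D$ of $F$ on which $\pi'$ is the projection to a ball $D$. The fields of $\Yc$ are tangent to $\Fc'=\ker d\pi'\subset\Fc$.

\medskip

{\it Step 4 (commuting symmetries).} For $x\in U'$ let $P(x)$ be the orthogonal projector of $\R^{l+1}$ onto $\sigma(\Fc'_x)$. Its entries are common first integrals of $\Yc$ on $U'$. After multiplication by a bump function of $\pi'$ equal to $1$ on $F$, they extend by zero to elements of $\Ac$. Hence $P$ is constant on $F$, say $P=P_0$.

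It follows that $P_0\circ\sigma$ maps $\Fc'_x$ isomorphically onto the image of $P_0$ for all $x\in F$. After shrinking $D$, this holds for all $x\in U'$. The components $\eta_1,\dots,\eta_k$ of $P_0\circ\sigma$ in a basis of that image form a closed coframe on each fiber of $\pi'$. So the dual vector fields $X_1,\dots,X_k$ commute. For $X\in\Yc$ we have $X=\sum\eta_i(X)X_i$, with coefficients constant on the fibers by Step 1. Liouville's theorem completes the proof.
\end{proof}

\section{Contact action-angle variables}

\subsection{}
We can now characterize the points at which action-angle variables exist.

\begin{theorem}\label{MAIN}
Let $X$ be a contact vector field on $(M,\Hc)$, and let $x_0\in M$. The following conditions are equivalent.

(a) $X$ has contact action-angle variables at $x_0$.

(b) On some neighborhood of $x_0$, the field $X$ is tangent to the fibers of a proper submersion, and the fibers are framed by vector fields that commute with each other and with $X$.

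(c) On some neighborhood of $x_0$, the field $X$ is tangent to the fibers of a proper submersion and preserves a contact form for $\Hc$ that is closed on the fibers.

In particular, if $X$ is completely integrable in the non-Hamiltonian sense by means of \eqref{sub}, then it has contact action-angle variables at every point of $M_{reg}$. The central torus is a subtorus of the fiber.
\end{theorem}

\begin{proof}
If (a) holds, then (b) and (c) hold for the projection to $D$, with the angle vector fields and the form $\alpha_0$, respectively.

Conversely, there is a free torus action on a neighborhood of $x_0$ to which $X$ is adapted. Under (b) this is Liouville's theorem, and under (c) it is Theorem \ref{ISO}. By Theorem \ref{ACTION}, $X$ is adapted to a free contact action of a subtorus $T$, which agrees with the original action on $F=Tx_0$. Proposition \ref{NF} gives (a).

For the last assertion, choose elements of $\mathcal X$ that form a basis of the tangent space of the fiber at $x_0$. Since $\mathcal X$ is Abelian, they are independent along the whole orbit of $x_0$, and hence near it. So (b) holds.
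\end{proof}

\begin{remark}
If (C1) holds, we can include the framing fields in the set $\Yc$ of Theorem \ref{ACTION}. Then $T$ is the whole Liouville torus and every $R_m$ is dense, so $\bar\alpha=\alpha$ and $\psi$ is the identity. The same happens under Zung's density assumption. In these cases the original fibration is kept, and we recover the normal form of \cite[Theorem 4]{J1} and its extension in \cite{Zu}.
\end{remark}

\begin{remark}
Condition (c) can be checked with the Jacobi bracket. Let $f_1,\dots,f_{2n-r}$ be independent along a compact component of a common level set, and let $[1,h]=[1,f_i]=[h,f_i]=0$. Then $d\alpha$ vanishes on the nearby level sets exactly when
$$
\operatorname{rank}\big([f_i,f_j]\big)=2(n-r)
$$
there, and in that case (c) holds for $X_h$. Unlike \cite[Theorem 5]{J1}, we do not need $r$ of the integrals to commute with all the others. Nor do the brackets have to be functions of the $f_i$.
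\end{remark}

\subsection{Pre-isotropic and isotropic fibrations}

\begin{corollary}\label{PRE}
Let a contact vector field $X$ be tangent to the fibers of a proper submersion $\pi:M\to W$ with pre-isotropic fibers of dimension $r+1$. Assume that $r<n$, or that $X$ preserves a smooth positive density. Then $X$ has contact action-angle variables at every point where it is transversal to $\Hc$. For a Reeb field this applies to every $r$ and every point.
\end{corollary}

\begin{proof}
We may assume that $W$ is a ball with coordinates $w_a$. We first find a contact form $\alpha'$, defined up to sign, that is preserved by $X$. If there is an invariant density, require $|\alpha'\wedge(d\alpha')^n|$ to equal it.

Let $r<n$. For a local contact form $\alpha'$, let $\Lambda$ be the skew form on $\Hc^*$ dual to $d\alpha'|_\Hc$, and put
$$
\rho(\alpha')=\sum_{a,b}\Lambda(dw_a|_\Hc,dw_b|_\Hc)^2 .
$$
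The $dw_a|_\Hc$ span a subspace of dimension $2n-r>n$, which cannot be isotropic, so $\rho>0$. Also $\rho(c\alpha')=c^{-2}\rho(\alpha')$ for any nowhere vanishing function $c$. The condition $\rho=1$ thus determines $\pm\alpha'$. It is preserved by $X$, since $\Hc$ and the $w_a$ are.

In both cases $g=\alpha'(X)^2$ is a smooth first integral, and $X$ is transversal to $\Hc$ exactly on $U=\{g>0\}$. On $U$ it is the Reeb field of $\alpha=\alpha'/\alpha'(X)$. There the tangent space of a fiber is the sum of $\R X$ and an isotropic subspace of $\Hc$, so $d\alpha$ vanishes on the fibers. Apply Theorem \ref{ISO} with $\chi=\chi_1(\pi)\chi_2(g)$, where $\chi_1$ and $\chi_2$ are bump functions on $W$ and $(0,\infty)$. This gives condition (b).
\end{proof}

Corollary \ref{PRE} makes no assertion about points where $X$ is tangent to $\Hc$. We do not know whether its conclusion holds at all of them.

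\begin{corollary}\label{SYMP}
Let a Hamiltonian vector field $X_H$ on a symplectic manifold $(Q,\Omega)$ be tangent to the fibers of a proper submersion with isotropic fibers. Then every point has a neighborhood $\T^r\times D$ on which $\Omega=\sum dy_i\wedge d\theta_i+\sum dp_j\wedge dq_j$ and $H=H(y)$.
\end{corollary}

\begin{proof}
Replace $Q$ by a saturated tubular neighborhood of the component of the fiber through the point. Since this component is isotropic, $\Omega=d\gamma$. On $\T^1\times Q$ take $\alpha=d\tau+\gamma$. With the convention $i_{X_H}\Omega=-dH$, the fields $Z=\partial/\partial\tau$ and $X=X_H+(H-\gamma(X_H))Z$ preserve $\alpha$.

Theorems \ref{ISO} and \ref{ACTION}, applied to $\Yc=\{Z,X\}$, give a free contact torus action to which both fields are adapted. All trajectories of $Z$ have least period $2\pi$, so the frequency map of $Z$ is a constant primitive lattice vector. Take $Z=\partial/\partial\theta_0$ in Proposition \ref{NF}. Then $\alpha=\alpha_0$ and $H=\alpha(X)=h(y)$. It remains to pass to the quotient by $Z$.
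\end{proof}

\subsection{Examples}
The first example shows that the given fibration has to be changed in general.

\begin{example}\label{flat}
Take $\alpha_0$ of type (I) with $r=n=2$, near $y=0$. Let $\kappa(t)=e^{-1/t}$ for $t>0$ and $\kappa(t)=0$ for $t\le0$. Put
$$
h=1+y_2\kappa(y_1),\qquad w_1=y_1,\qquad w_2=y_2+\kappa(-y_1)\sin\theta_1 .
$$
For $y_1\ge0$ we have $w=y$, and for $y_1\le0$ we have $X_h=\partial/\partial\theta_0$. So $X_h$ is adapted to the translations of $\theta$ in the coordinates $(\theta,w)$. Its frequencies satisfy no integer relation identically near $w=0$, so $T=\T^3$. But the tori with $w_1<0$ are not pre-isotropic, and this action is not contact in any neighborhood of $w=0$.

In (c) the fibers need not even be tori. For type (I) with $r=1$, $s=3$, the fibers of $(y_1,p,|q|)$ with $q\ne0$ are diffeomorphic to $\T^2\times S^2$.
\end{example}

\begin{example}
In (b), the framing fields must commute with each other, even if they are contact. Let $M=\T^1\times T^*S^3$ with $\alpha=d\tau+\vartheta$, where $\vartheta$ is the canonical 1-form. Let $h=1+|\xi|^2/2$ for the round metric. Then $X_h$ is the sum of the geodesic field and $(1-|\xi|^2/2)\,\partial/\partial\tau$. Identify $S^3$ with $SU(2)$, and let $\pi$ be the momentum map of left translations. It is a proper submersion, and $X_h$ is tangent to its fibers. These are the orbits of the free action of $\T^1\times SU(2)$ by rotations of $\tau$ and right translations, which preserves $\alpha$ and $X_h$.

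Suppose there were action-angle variables at a point $x_0=(\tau_0,g_0,0)$ of $N=\{\xi=0\}=\T^1\times S^3$, with central torus $F$. For $\xi\neq0$ and suitable $\varepsilon\to0$, the closure of the trajectory through $(\tau_0,g_0,\varepsilon\xi)$ is the product of $\T^1$ with a closed orbit of the geodesic flow. It lies in one torus of the chart. In the limit, $F$ contains $\T^1\times C$ for every great circle $C$ through $g_0$, so $F\supset N$. As $\dim F\le4$, we get $F=N$, which is not a torus.

Since $d\alpha|_{TN}=0$, this also shows that in (c) closedness on a single fiber is not enough.
\end{example}

\begin{example}
For $r=n$, the invariant density in Corollary \ref{PRE} is needed. On $\T^2\times\R$, with coordinates $(\varphi,\theta,w)$, put
$$
\alpha=d\varphi+\cos\varphi\,dw+\sin\varphi\,d\theta,\qquad
X=\sin^2\varphi\,\frac{\partial}{\partial\varphi}+(w-\sin\varphi)\frac{\partial}{\partial\theta}.
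$$
The form $\alpha$ is contact, $\Lie_X\alpha=\sin\varphi\cos\varphi\;\alpha$, and $\alpha(X)=w\sin\varphi$. The tori $w=\mathrm{const}$ are pre-isotropic and invariant. No trajectory with $\sin\varphi\ne0$ is recurrent, so action-angle variables exist at no point.
\end{example}

\section{Dissipative tori}

An attracting torus cannot be a fiber of an invariant fibration over a base of positive dimension. In the framework of \cite{J2}, such tori lie in the common zero set of functions whose ratios are first integrals. We consider the non-Hamiltonian version of this situation.

Let $N$ be a compact component of the common zero set of functions $f_0,\dots,f_{2n-r}$. We assume that it is {\it regular}, meaning that the $df_j$ are independent along $N$. So $\dim N=r$. Let $X_0,\dots,X_r$ be commuting vector fields near $N$ with
\begin{equation}\label{cofactor}
X_i(f_j)=\lambda_if_j\qquad\text{for all }i,j,
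\end{equation}
where the $\lambda_i$ are smooth functions. Assume that the pairs $(X_i(x),\lambda_i(x))$ form a basis of $T_xN\oplus\R$ for every $x\in N$. We also assume that $\Hc$ is co-orientable near $N$; otherwise the statements apply on the double cover.

\begin{theorem}\label{DISS}
(i) Near $N$ there are coordinates $(\theta,u)\in\T^r\times\R^{2n+1-r}$, with $N=\{u=0\}$, in which the real span of the $X_i$ consists of the fields
$$
X=\sum_{i=1}^r\omega_i\frac{\partial}{\partial\theta_i}+\lambda\sum_ju_j\frac{\partial}{\partial u_j},\qquad \omega_i,\lambda\in\R .
$$

(ii) If one such field $X$ with $\lambda\neq0$ is contact, then $r=n$. Moreover, there are coordinates $(\theta,y,z)$ near $N=\{y=0,\,z=0\}$ in which
$$
\Hc=\ker\Big(dz+\sum_{i=1}^ny_i\,d\theta_i\Big),\qquad
X=\sum_{i=1}^n\omega_i\frac{\partial}{\partial\theta_i}+\lambda\Big(z\frac{\partial}{\partial z}+\sum_{i=1}^ny_i\frac{\partial}{\partial y_i}\Big).
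$$
If all $X_i$ are contact, the same coordinates serve for their whole span.
\end{theorem}

\begin{proof}
(i) Add a variable $t>0$, and put $\Delta=t\,\partial/\partial t$, $\tilde X_i=X_i-\lambda_i\Delta$ and $S_j=tf_j$. From $[X_i,X_j]f_0=0$ we get $X_i\lambda_j=X_j\lambda_i$ near $N$. So the $\tilde X_i$ commute with each other and with $\Delta$. They annihilate the $S_j$ and frame $\tilde N=N\times\R_+$. On $\tilde N$ the field $\Delta$ is therefore a constant combination of them.

After a linear change of basis, $X_0=0$ and $\lambda_0=1$ on $N$. Then $X_1,\dots,X_r$ frame $N$, and we can choose them to generate a free transitive action of $\T^r$ on $N$. For $i\geq1$, the time $2\pi$ map $\phi$ of $\tilde X_i$ multiplies $t$ by a constant on $\tilde N$. Adding a multiple of $X_0$ to $X_i$, we make $\phi$ the identity on $\tilde N$.

Near a point of $\tilde N$ choose coordinates $(\zeta,S)$ with $\tilde X_j=\partial/\partial\zeta_j$. Then $\phi(\zeta,S)=(\zeta+\delta(S),S)$ with $\delta(0)=0$. Also $\Delta=S\cdot\partial/\partial S+e(S)\cdot\partial/\partial\zeta$ for some function $e$. Since $\phi$ preserves $\Delta$, the function $\delta$ is constant along rays, so $\delta=0$. Hence $\tilde X_1,\dots,\tilde X_r$ generate a $\T^r$-action that commutes with $\Delta$ and covers a free action near $N$.

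The average of $t$ under this action is $t/\rho$, for a positive function $\rho$ near $N$. The functions $v_j=\rho f_j$ are invariant, and they are coordinates on the orbit space. With any choice of angles $\varphi$,
$$
X_0=\mu(v)\sum v_j\frac{\partial}{\partial v_j}+\sum a_i(v)\frac{\partial}{\partial\varphi_i},\qquad \mu(0)=1,\quad a_i(0)=0 .
$$
If $g(0)=0$, the smooth function $Ig(v)=\int_0^1(g/\mu)(\tau v)\,d\tau/\tau$ satisfies $X_0(Ig)=g$. The required coordinates are $u=e^{I(1-\mu)}v$ and $\theta_i=\varphi_i-Ia_i$.

\medskip

(ii) Rescale $X$ so that $\lambda=1$. For $t\le0$ its flow is $\phi_t(\theta,u)=(\theta+t\omega,e^tu)$. Write a contact form as $\alpha=a\cdot d\theta+b\cdot du$. The relation $\phi_t^*\alpha=c_t\alpha$, $c_t>0$, means
\begin{equation}\label{ab}
a\circ\phi_t=c_ta,\qquad e^t\,b\circ\phi_t=c_tb .
\end{equation}
Choose $t_j\to-\infty$ with $t_j\omega\to0$ in $\T^r$. Then $\phi_{t_j}(\theta,u)\to(\theta,0)$.

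Suppose $a\neq0$ at a point of $N$. Near that point, \eqref{ab} shows that $c_{t_j}$ has a positive limit, that $b=0$, and that $\alpha$ is proportional to $a(\theta,0)\cdot d\theta$. This form is pulled back from $\T^r$, so it is not contact. Hence $a=0$ on $N$. Thus $N$ is tangent to $\Hc$, and $r\le n$.

Now normalize $\alpha$ by $|b|=1$. Then $c_t=e^t$, and the limit along $t_j$ in \eqref{ab} gives
$$
b(\theta,u)=b(\theta,0),\qquad a(\theta,u)=\frac{\partial a}{\partial u}(\theta,0)\,u .
$$
The functions $z=b\cdot u$ and $y_i=a_i-\partial z/\partial\theta_i$ are linear in $u$, and $\alpha=dz+\sum_{i=1}^r y_i\,d\theta_i$. The contact condition forces $r=n$ and the invertibility of $u\mapsto(y,z)$ for each $\theta$. By \eqref{ab}, $X(z)=z$ and $X(y_i)=y_i$, as required.

If all $X_i$ are contact, apply this to a field with rationally independent $\omega_i$. By \eqref{ab}, $b$ and $\partial a/\partial u$ are then constant. So $(y,z)$ is a linear function of $u$ that does not depend on $\theta$.
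\end{proof}

\begin{corollary}
Let $r\le n$, and let $[f_i,f_j]=0$ for $0\le i\le r$, $0\le j\le 2n-r$. If the common zero set of the $f_j$ has a regular compact component $N$, then $r=n$ and $N$ is a Legendrian torus. Near $N$ there are coordinates with $\Hc=\ker(dz+\sum y_i\,d\theta_i)$. With respect to this form, the Hamiltonians of $X_{f_0},\dots,X_{f_n}$ form a basis of the real span of $z,y_1,\dots,y_n$.
\end{corollary}

\begin{proof}
By \eqref{jacobi}, the fields $X_i=X_{f_i}$, $i\le r$, commute and satisfy \eqref{cofactor} with $\lambda_i=Z(f_i)$. Since $df_i=\lambda_i\alpha-i_{X_i}d\alpha$, the pairs $(X_i,\lambda_i)$ are independent along $N$. So Theorem \ref{DISS} applies.
\end{proof}

\section{Commutative integrability}

Finally, we compare the global notions of integrability. The gluing in the proof follows the argument of Bolsinov and Jovanovi\'c \cite{BJ} for the smooth Mishchenko--Fomenko conjecture.

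\begin{theorem}\label{GLOBAL}
For a contact vector field $X$ on $(M,\Hc)$ the following are equivalent:

(i) $X$ is completely integrable in the non-Hamiltonian sense;

(ii) $X$ has contact action-angle variables at a dense set of points;

(iii) $X$ is completely integrable with (C1) and (C2);

(iv) $X$ is completely integrable with (C1) and (C2), with fibers of dimension $n+1$ and with $\mathcal X$ spanned by $n+1$ contact vector fields smooth on all of $M$.
\end{theorem}

Under the hypotheses of Corollary \ref{PRE}, condition (ii) holds. Indeed, $X$ vanishes on the interior of the set where it is tangent to $\Hc$, and there a Darboux chart will do.

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) are trivial, and (i)$\Rightarrow$(ii) follows from Theorem \ref{MAIN}. Assume (ii). By a {\it cell} we mean a set $\T^{n+1}\times B$ in an action-angle chart of type (I) with $r=n$, where $B$ is an open ball with compact closure in $D$. Choose a maximal family of disjoint cells $U_j=\T^{n+1}\times B_j$. It is countable.

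\medskip

{\it Step 1 (the cells are dense).} Suppose that the complement $V$ of the closure of $\bigcup U_j$ is nonempty. It meets an action-angle chart, with base $D$ and frequency map $\omega$. By Baire's theorem we can choose $x\in V$ in this chart whose projection to $D$ avoids the boundaries of all the sets $\{\langle m,\omega\rangle=0\}$, $m$ integral. The closure of the trajectory of $x$ is then an orbit $Tx$ of a subtorus, and $\omega$ takes values in $\mathfrak t$ near $Tx$. The flow on $Tx$ is minimal, and $M\setminus V$ is closed and invariant, so $Tx\subset V$. Proposition \ref{NF}, applied to $T$, gives an action-angle chart contained in $V$.

In this chart write $p_j+\sqrt{-1}\,q_j=\sqrt{2\rho_j}\,e^{\sqrt{-1}\varphi_j}$. Then
$$
\alpha_0=d\Big(\theta_0+\frac12\sum p_jq_j\Big)+\sum y_i\,d\theta_i+\sum\rho_j\,d\varphi_j .
$$
In type (I), this exhibits a cell in the region where all $\rho_j>0$. In type (II), it exhibits a free contact action of $\T^n$ on a nonempty open subset, with orbits transversal to $\Hc$ and with $X$ adapted. Proposition \ref{NF} then brings us back to type (I). So $V$ contains a cell, contrary to maximality.

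\medskip

{\it Step 2 (gluing).} Let $g_j(y)$ be smooth, positive on $B_j$ and zero elsewhere. Let $X^j_0,\dots,X^j_n$ be the fields \eqref{flow} with Hamiltonians $g_j,g_jy_1,\dots,g_jy_n$, extended by zero to $M$. They are compactly supported, and they commute with each other and with $X$. They frame the tori of $U_j$, since the 1-jets of their Hamiltonians are independent on $B_j$.

For sufficiently small $\varepsilon_j>0$, the series $X_i=\sum_j\varepsilon_jX^j_i$ converge in the $C^\infty$ topology to contact vector fields on $M$. These commute with each other and with $X$ on the dense set $\bigcup U_j$, and hence everywhere. Together with the projection $\bigsqcup U_j\to\bigsqcup B_j$, they give (iv).
\end{proof}

\end{document}
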